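\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\FN}{\mathbb{N}}
\newcommand{\FZ}{\mathbb{Z}}
\newcommand{\FR}{\mathbb{R}}
\newcommand{\FQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pr}[1]{\langle #1,t\rangle}

\title[Partial zeta values and integration by parts]{Partial zeta values of real quadratic fields at nonpositive integers and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Jun and Lee which expresses the partial zeta values of a real quadratic field at nonpositive integers through a positive continued fraction. The generating function of the Shintani cone is summed as a geometric series. Its singularity at the origin is removed by two rescalings, one by the totally positive fundamental unit and one by $2$. The zeta values then follow by integration by parts.

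We deduce their main theorem, that these values are polynomials with a prescribed denominator in suitable families of fields. The degree bound stated in their preprint needs a correction. We determine exactly the infinite families for which it holds and find the degree for the others.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dedekind zeta function of a real quadratic field $K\subset\FR$ is the sum, over the narrow ideal classes, of the partial zeta functions
$$
\zeta(s,\fb)=\sum_{\fa}N(\fa)^{-s}\qquad(\operatorname{Re}s>1),
$$
where $\fa$ runs through the integral ideals in the narrow class of $\fb$. Special values of such functions carry information on class numbers, particularly in families of fields whose continued fractions have a fixed shape. Bir\'o \cite{Biro} solved the class number one problem for two such families by following partial Hecke $L$-values at $s=0$ along the family. Jun and Lee studied the dependence of partial zeta values on the parameter, first at $s=0$ in \cite{JL0} and then at all nonpositive integers in \cite{JL}. Our aim is to simplify the proof of the latter result. All references to \cite{JL} are to the preprint of 2012.

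Write $x'$ for the conjugate of $x\in K$. Let $\fb$ be an ideal with $\fb^{-1}=[1,\omega]=\FZ+\FZ\omega$, where
$$
\omega=[[a_0,a_1,\dots,a_{r-1}]]
$$
is a purely periodic positive continued fraction of minimal period $r$. The index of $a_i$ is read modulo $r$. Put $\ell=\operatorname{lcm}(2,r)$ and
$$
Q(x,y)=N(\fb)(x\omega+y)(x\omega'+y)=b_0x^2+b_1xy+b_2y^2 .
$$
Define $\alpha_i,\beta_i$ for $i\in\FZ$ by $(\alpha_{-1},\beta_{-1})=(0,1)$, $(\alpha_0,\beta_0)=(1,0)$ and
\begin{equation}\label{albe}
(\alpha_i,\beta_i)=a_{\ell-i}(\alpha_{i-1},\beta_{i-1})+(\alpha_{i-2},\beta_{i-2}).
\end{equation}

By a \emph{polynomial family} we mean a collection $(K_n,\fb_n)$ of such pairs, indexed by a set $S\subset\FN$, in which $r$ is fixed and the $a_i$ and $b_i$ are given by polynomials in $\FZ[n]$. The $\alpha_i$ and $\beta_i$ are then in $\FZ[n]$ too. Set
$$
C=2\deg\alpha_{\ell-1}+\deg b_1,\qquad D=\max_i\deg a_i,\qquad \delta=\tfrac12\deg(b_1^2-4b_0b_2).
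$$
Let $B_j$ be the Bernoulli numbers, and let $C_k$ be the least common denominator of the numbers
\begin{equation}\label{den}
\frac{B_{j+1}B_{2k+1-j}}{(j+1)(2k+1-j)},\qquad
\frac{B_{2k+2}}{(2k+2)(2k+1)}\binom{2k}{j}^{-1}\qquad(0\le j\le k).
\end{equation}

\begin{thm}\label{main}
Let $(K_n,\fb_n)_{n\in S}$ be a polynomial family and let $k\ge0$ be an integer.
\begin{enumerate}
\item There is a polynomial $Z_k$ with coefficients in $\frac1{C_k}\FZ$ such that $\zeta(-k,\fb_n)=Z_k(n)$ for all $n\in S$.
\item If $S$ is infinite and $\deg a_0\le 2\deg\alpha_{\ell-1}$, then
$$\deg Z_k\le k(\delta+D)+D\le kC+D.$$
\item If $S$ is infinite and $\deg a_0>2\deg\alpha_{\ell-1}$, then
$$\deg Z_k=k(\deg a_0+\deg b_1)+D.$$
\end{enumerate}
\end{thm}

This is the main theorem of Jun and Lee \cite[Thm.~1.1]{JL}, with a necessary correction. They state the bound $kC+D$ for all families. In case (3) the degree equals that bound for $k=0$ and exceeds it for every $k\ge1$, and this case does occur (Example~\ref{ex1}). The bound can also fail when $S$ is finite (Example~\ref{ex2}).

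The theorem rests on the following formula \cite[Thm.~1.2]{JL}, which we prove unchanged. Let
$$
L_k(X,Y)=\sum_{j=1}^{2k+1}\frac{B_j}{j!}\frac{B_{2k+2-j}}{(2k+2-j)!}X^{j-1}Y^{2k+1-j},\qquad
R_k(X,Y)=\sum_{j=0}^{2k}X^jY^{2k-j}.
$$

\begin{thm}[Jun--Lee]\label{formula}
For every integer $k\ge0$,
\begin{align*}
&\zeta(-k,\fb)=\sum_{i=0}^{\ell-1}(-1)^{i-1}L_k(\partial_{h_1},\partial_{h_2})\,Q(\alpha_ih_1-\alpha_{i-1}h_2,\beta_ih_1-\beta_{i-1}h_2)^k\\
&\ +\frac{B_{2k+2}}{(2k+2)!}\sum_{i=0}^{\ell-1}(-1)^ia_{\ell-i}R_k(\partial_{h_1},\partial_{h_2})\,Q(\alpha_{i-2}h_1+\alpha_ih_2,\beta_{i-2}h_1+\beta_ih_2)^k .
\end{align*}
\end{thm}

These values have been computed in several ways. Siegel \cite{Siegel} expressed them by generalized Dedekind sums, and Zagier \cite{Zagier} by negative continued fractions. Garoufalidis and Pommersheim \cite{GP} obtained the analogue of Thm.~\ref{formula} for negative continued fractions from Todd series and a two-dimensional Euler--Maclaurin formula. The proof in \cite{JL} follows that route. It needs the additivity of the Todd series of the dual cone, and it leaves a remainder whose vanishing is shown in \cite[Sec.~9]{JL} with the help of an identity of Zagier. Lee, Jun and Chae \cite{LJC} later derived a formula of the same kind from Siegel's, again using Todd series and a separate cancellation lemma. Vlasenko and Zagier \cite{VZ} start from the values at positive integers and use functional equations.

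The method closest to ours is that of Shintani \cite{Shintani}, who writes $\zeta(s,\fb)$ as the Mellin transform of the generating function $G$ of a cone. If $G$ were smooth at the origin, the zeta values would be derivatives of $G$ there. Since it is singular, Shintani divides the domain of integration into sectors and expands $G$ differently in each. The Shintani cocycles of \cite{Solomon,CDG,Bez} put such singular series, and the action of units on them, into a cohomological framework. Cassou-Nogu\`es \cite{CN} and Katz \cite{Katz} avoid the singularity by twisting with an auxiliary ideal, which brings roots of unity into the formula.

We remove the singularity directly. Near the origin,
$$
G(t)=(\text{analytic})+\big(H(\epsilon t)-H(t)\big)+(\text{homogeneous of degree }-2),
$$
where $\epsilon$ is a unit. Once $H$ is cut off, the middle term has Mellin transform zero because $N(\epsilon)=1$. The last term disappears from $G(t)-4G(2t)$. Thus the proof needs no Euler--Maclaurin formula, Todd series, functional equation, sector decomposition or auxiliary ideal, and a change of variables takes the place of the vanishing computation. Apart from calculus, it uses only the textbook facts on continued fractions recalled in Sec.~\ref{cones}.

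Three ingredients are borrowed. Lemma~\ref{parts} is standard (cf.~\cite{Colmez}). The doubling is Euler's device of multiplying $\zeta(s)$ by $1-2^{1-s}$. The shift of index in Lemma~\ref{split} is the one applied to Todd series in \cite{GP,JL,LJC}. What I have not found in the literature is the use of the unit and the doubling to make the integrand itself smooth.

The paper is arranged as follows. Sec.~\ref{mellin} sets up the Mellin transform and Sec.~\ref{cones} computes $G$. Thm.~\ref{formula} is proved in Sec.~\ref{values} and illustrated in Sec.~\ref{small}. In Sec.~\ref{family} we prove Thm.~\ref{main} and give examples.

\section{Partial zeta function and Mellin transform}\label{mellin}

Let $\Omega=[0,\infty)^2$. For $t=(t_1,t_2)\in\Omega$ and $x\in K$ write
$$
xt=(xt_1,x't_2),\qquad \pr{x}=xt_1+x't_2,\qquad \nabla=\partial_{t_1}\partial_{t_2}.
$$
The Mellin transform of a function $f$ on $\Omega\setminus\{0\}$ is
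$$
\cM f(s)=\frac1{\Gamma(s)^2}\int_\Omega f(t)\,(t_1t_2)^{s-1}\,dt_1dt_2,
$$
whenever the integral converges absolutely. For totally positive $x$, a change of variables gives
\begin{equation}\label{scale}
\cM[f(xt)](s)=N(x)^{-s}\cM f(s),\qquad \cM[e^{-\pr{x}}](s)=N(x)^{-s}.
\end{equation}

\begin{lem}\label{parts}
Let $f$ be smooth on $\Omega$, and suppose that $f$ and all its derivatives decay exponentially at infinity. Then $\cM f$ extends to an entire function, and $\cM f(-k)=\nabla^kf(0)$ for $k=0,1,2,\dots$.
\end{lem}

\begin{proof}
For $\operatorname{Re}s>0$, integration by parts in each variable gives $\cM f(s)=\cM[\nabla f](s+1)$. Iterating, we obtain the continuation and
$$
\cM f(-k)=\cM[\nabla^{k+1}f](1)=\int_\Omega\partial_{t_1}\partial_{t_2}\nabla^kf\,dt_1dt_2=\nabla^kf(0).
$$
\end{proof}

Let $\epsilon>1$ generate the group of totally positive units. The integral ideals in the narrow class of $\fb$ are the $x\fb$ with $x\in\fb^{-1}$ totally positive, and $x$ is unique up to a power of $\epsilon$. So we may take $x$ in
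$$
F=\{x\in\fb^{-1}: x>0,\ 1\le x/x'<\epsilon^2\}.
$$
Put $G(t)=\sum_{x\in F}e^{-\pr{x}}$. For $x\in F$ we have $0<x'\le x$ and $\pr{x}\ge\epsilon^{-2}x(t_1+t_2)$. Hence the series may be differentiated termwise, $G$ is smooth on $\Omega\setminus\{0\}$, and $G$ and all its derivatives decay exponentially at infinity. By \eqref{scale} and absolute convergence,
\begin{equation}\label{MG}
\cM G(s)=N(\fb)^s\,\zeta(s,\fb)\qquad(\operatorname{Re}s>1).
\end{equation}

\section{Continued fraction and generating function of the cone}\label{cones}

For $j\in\FZ$ let $\omega_j=[[a_j,\dots,a_{j+r-1}]]$, so that $\omega_j=a_j+1/\omega_{j+1}$. We recall two classical facts (see \cite{HK}): one has $\omega_j>1$ and $-1<\omega_j'<0$, and $\omega_0\cdots\omega_{r-1}$ is the fundamental unit of $K$. The conjugate of this unit has sign $(-1)^r$, so $\epsilon=\omega_0\cdots\omega_{\ell-1}$.

Define $v_i$ for $i\in\FZ$ by $v_{-1}=1$ and $v_i=\omega_{-i}v_{i-1}$. The $v_i$ are positive and increasing, the $|v_i'|$ are decreasing, and $v_i'$ has sign $(-1)^{i-1}$. Moreover $v_0=\omega$ and
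\begin{equation}\label{rec}
v_i=a_{-i}v_{i-1}+v_{i-2},\qquad v_{i+\ell}=\epsilon v_i .
\end{equation}
It follows that $v_i=\alpha_i\omega+\beta_i$ and that any two consecutive $v_i$ form a basis of $\fb^{-1}$. In terms of the linear forms $Y_i=Y_i(t)=(-1)^{i-1}\pr{v_i}$, the relations \eqref{rec} read
\begin{equation}\label{recY}
Y_{i-2}-Y_i=a_{-i}Y_{i-1},\qquad Y_{i+\ell}(t)=Y_i(\epsilon t).
\end{equation}

\begin{prop}\label{gen}
Let $g(X)=1/(e^X-1)$. At each point of $\Omega$ where $Y_{-1}Y_0\cdots Y_{\ell-1}\ne0$,
$$
G=\sum_{i=0}^{\ell-1}(-1)^{i-1}g(Y_i)\,g(Y_{i-1}).
$$
\end{prop}

\begin{proof}
The numbers $v_{-1},v_1,\dots,v_{\ell-1}$ are totally positive, and their ratios $v_i/v_i'$ increase from $1$ to $\epsilon^2$. So $F$ is the disjoint union, over $i=1,3,\dots,\ell-1$, of the sets of lattice points $\lambda v_{i-2}+\mu v_i$ with $\lambda>0$ and $\mu\ge0$. By \eqref{rec} these are the points $pv_{i-2}+qv_{i-1}$ with $p,q\in\FZ$ and $0\le q<a_{-i}p$. By \eqref{recY} they contribute
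\begin{align*}
\sum_{p\ge1}\sum_{q=0}^{a_{-i}p-1}e^{-pY_{i-2}+qY_{i-1}}
&=g(Y_{i-1})\sum_{p\ge1}\big(e^{-pY_i}-e^{-pY_{i-2}}\big)\\
&=g(Y_i)g(Y_{i-1})-g(Y_{i-1})g(Y_{i-2})
\end{align*}
to $G$. These are the terms of index $i$ and $i-1$ in the stated sum.
\end{proof}

\section{Removal of the singularity and special values}\label{values}

The function
$$
\phi(X)=g(X)-\frac1X=\sum_{j\ge1}\frac{B_j}{j!}X^{j-1}
$$
is real analytic on $\FR$, the series being its expansion at $0$. Hence
$$
\Phi=\sum_{i=0}^{\ell-1}(-1)^{i-1}\phi(Y_i)\phi(Y_{i-1})
+\sum_{i=0}^{\ell-1}(-1)^ia_{-i}\,\frac{\phi(Y_{i-2})-\phi(Y_i)}{Y_{i-2}-Y_i}
$$
is an analytic function of $t$, also at the origin. Put
$$
P=\sum_{i=0}^{\ell-1}\frac{(-1)^{i-1}}{Y_iY_{i-1}},\qquad
H=\frac{\phi(Y_{-2})}{Y_{-1}}=\frac{\phi(Y_{-2})}{t_1+t_2}.
$$

\begin{lem}\label{split}
At the points considered in Prop.~\ref{gen},
$$
G(t)=\Phi(t)+H(\epsilon t)-H(t)+P(t).
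$$
\end{lem}

\begin{proof}
Substitute $g(X)=1/X+\phi(X)$ in Prop.~\ref{gen}. This gives $P$, the first sum in $\Phi$, and the mixed terms
$$
-\sum_{i=0}^{\ell-1}(-1)^i\frac{\phi(Y_i)}{Y_{i-1}}+\sum_{i=1}^{\ell}(-1)^i\frac{\phi(Y_{i-2})}{Y_{i-1}},
$$
where the index of the last sum has been shifted by one. The summand of that sum is $H(\epsilon t)$ at $i=\ell$ and would be $H(t)$ at $i=0$. So the mixed terms equal
$$
H(\epsilon t)-H(t)+\sum_{i=0}^{\ell-1}(-1)^i\frac{\phi(Y_{i-2})-\phi(Y_i)}{Y_{i-1}},
$$
and by \eqref{recY} the sum here is the second sum in $\Phi$.
\end{proof}

\begin{thm}\label{taylor}
For every integer $k\ge0$ we have $\zeta(-k,\fb)=N(\fb)^k\,\nabla^k\Phi(0)$.
\end{thm}

\begin{proof}
Let $H_0=\chi H$, where $\chi$ is smooth, compactly supported and equal to $1$ near the origin. Put
$$
G_0(t)=G(t)-H_0(\epsilon t)+H_0(t),\qquad f(t)=G_0(t)-4G_0(2t).
$$
On $\Omega\setminus\{0\}$ the function $H_0$ is smooth, vanishes for large $t$, and is $O(1/(t_1+t_2))$. So $\cM H_0$ converges for $\operatorname{Re}s>1$. Since $N(\epsilon)=1$ and $N(2)=4$, \eqref{scale} and \eqref{MG} give
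\begin{equation}\label{Mf}
\cM f(s)=(1-4^{1-s})\,N(\fb)^s\,\zeta(s,\fb)\qquad(\operatorname{Re}s>1).
\end{equation}

Like $G$, the function $f$ is smooth on $\Omega\setminus\{0\}$ and decays exponentially with all its derivatives. Near the origin, Lemma~\ref{split} and $P(t)=4P(2t)$ give
$$
f(t)=\Phi(t)-4\Phi(2t),
$$
first off finitely many lines and then on them by continuity. Thus $f$ extends smoothly to the origin, and Lemma~\ref{parts} yields
$$
\cM f(-k)=\nabla^kf(0)=(1-4^{1+k})\,\nabla^k\Phi(0).
$$
Compare this with the continuation of \eqref{Mf} to $s=-k$ and cancel $1-4^{1+k}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{formula}]
Only the Taylor terms of degree $2k$ contribute to $\nabla^k\Phi(0)$. The parts of degree $2k$ of $\phi(X)\phi(Y)$ and of $(\phi(X)-\phi(Y))/(X-Y)$ are $L_k(X,Y)$ and $\frac{B_{2k+2}}{(2k+2)!}R_k(X,Y)$. Both are unchanged by $(X,Y)\mapsto(-X,-Y)$, so the part of degree $2k$ of $\Phi$ is
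\begin{multline*}
\sum_{i=0}^{\ell-1}(-1)^{i-1}L_k(\pr{v_i},\pr{-v_{i-1}})\\
+\frac{B_{2k+2}}{(2k+2)!}\sum_{i=0}^{\ell-1}(-1)^ia_{\ell-i}R_k(\pr{v_{i-2}},\pr{v_i}).
\end{multline*}
For $v,w\in K$ and a homogeneous polynomial $T$ of degree $2k$,
$$
\nabla^k\,T(\pr{v},\pr{w})=T(\partial_{h_1},\partial_{h_2})\big((h_1v+h_2w)(h_1v'+h_2w')\big)^k,
$$
because both sides are constants equal to the value of $\nabla^kT(\partial_{h_1},\partial_{h_2})e^{h_1\pr{v}+h_2\pr{w}}$ at $t=h=0$. Apply this to each term and multiply by $N(\fb)^k$. As $v_i=\alpha_i\omega+\beta_i$, Thm.~\ref{taylor} becomes the required formula.
\end{proof}

\section{Computation for $k=0$ and $1$}\label{small}

For $k=0$ the first sum in Thm.~\ref{formula} vanishes since $\ell$ is even, and we recover Meyer's formula
$$
\zeta(0,\fb)=\frac1{12}\sum_{i=0}^{\ell-1}(-1)^ia_i .
$$

For $k=1$ we work out the case needed for the examples below. Let $\omega=[[a,b]]$ with $c=a/b\in\FZ$, so that $\omega^2=a\omega+c$. Suppose that $a^2+4c$ is a fundamental discriminant. Then $[1,\omega]$ is the ring of integers $O_K$, $\ell=2$ and $Q=-cx^2+axy+y^2$. For $i=0,1$ the quadratic forms in the first sum are
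$$
-ch_1^2-ah_1h_2+h_2^2,\qquad h_1^2+ah_1h_2-ch_2^2,
$$
and those in the second sum are
$$
-ch_1^2-(a^2+2c)h_1h_2-ch_2^2,\qquad h_1^2+(ab+2)h_1h_2+h_2^2 .
$$
With $L_1=XY/144$ and $B_4/4!=-1/720$ we find
\begin{equation}\label{k1}
720\,\zeta(-1,O_K)=10a+a(a^2+6c)+b(ab+6).
\end{equation}
For $a=b=1$ and $a=b=2$ this gives the known values $\zeta_{\FQ(\sqrt5)}(-1)=1/30$ and $\zeta_{\FQ(\sqrt2)}(-1)=1/12$.

\section{Application: zeta values in polynomial families}\label{family}

We shall read off the degree of $Z_k$ from the size of the zeta values. Let $\Delta=b_1^2-4b_0b_2$, so that $\sqrt\Delta=N(\fb)(\omega-\omega')$.

\begin{lem}\label{size}
With an implied constant depending only on $k$,
$$
\frac{\zeta(-k,\fb)}{\Delta^{k/2}}=(-1)^k\frac{k!^2B_{2k+2}}{(2k+2)!}\sum_{i=0}^{\ell-1}\big((-1)^ia_i\big)^{k+1}+O\Big(\sum_{i=0}^{\ell-1}a_i^k\Big).
$$
\end{lem}

\begin{proof}
Put $m_{p,q}=N(\fb)v_pv_q'/\sqrt\Delta$. From $m_{0,-1}-m_{-1,0}=1$ and \eqref{rec} we get
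$$
m_{i,i-1}-m_{i-1,i}=(-1)^i,\qquad m_{i,i-2}-m_{i-2,i}=(-1)^{i-1}a_{-i}.
$$
As $m_{i,i-1}$ and $m_{i-1,i}$ have opposite signs, $|m_{i,i-1}|\le1$. Since $v_p$ increases with $p$, it follows that $|m_{p,q}|\le1$ whenever $p\le q+1$. The two quadratic forms of index $i$ in Thm.~\ref{formula}, divided by $\sqrt\Delta$, are
\begin{gather*}
m_{i,i}h_1^2-(m_{i,i-1}+m_{i-1,i})h_1h_2+m_{i-1,i-1}h_2^2,\\
(-1)^{i-1}a_{-i}h_1h_2+\big(m_{i-2,i-2}h_1^2+2m_{i-2,i}h_1h_2+m_{i,i}h_2^2\big),
\end{gather*}
and every $m_{p,q}$ appearing here has $p\le q+1$. Take $k$-th powers, use $R_k(\partial_{h_1},\partial_{h_2})(h_1h_2)^k=k!^2$, and replace $i$ by $-i$ modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
The $k$-th powers in Thm.~\ref{formula} are forms of degree $2k$ in $h_1,h_2$ with coefficients in $\FZ[n]$. The operator $\partial_{h_1}^j\partial_{h_2}^{2k-j}$ maps such a form into $j!(2k-j)!\,\FZ[n]$. The coefficients of $X^jY^{2k-j}$ in $L_k$ and in $\frac{B_{2k+2}}{(2k+2)!}R_k$, multiplied by $j!(2k-j)!$, are the two expressions in \eqref{den}, and these are invariant under $j\mapsto2k-j$. This proves (1).

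Now let $S$ be infinite and let $n\to\infty$ in $S$. Lemma~\ref{size} shows that
\begin{equation}\label{deg}
\deg Z_k\le k\delta+(k+1)D=k(\delta+D)+D .
\end{equation}
Since $B_{2k+2}\neq0$, equality holds if exactly one of $a_0,\dots,a_{\ell-1}$ has degree $D$; note that $D>0$ in that case.

It remains to compare $\delta+D$ with $C$. Put $A=\deg\alpha_{\ell-1}$. By \eqref{albe} we have $\alpha_{\ell-1}\ge a_1\cdots a_{\ell-1}$, so $\deg a_j\le A$ for $1\le j\le\ell-1$. Furthermore,
$$
1<\frac{\sqrt\Delta}{b_1}=\frac{\omega-\omega'}{\omega+\omega'}<1+\frac2{\omega-1},\qquad
\omega-1>a_0-1+\frac1{a_1+1}.
$$
If $\deg a_0=0$, we get $\delta\le\deg b_1+A$ and $D\le A$, hence $\delta+D\le C$. If $\deg a_0>0$, we get $\delta=\deg b_1$. When $0<\deg a_0\le2A$ we have $D\le2A$, and again $\delta+D\le C$. This proves (2). When $\deg a_0>2A$, only $a_0$ has degree $D$, so \eqref{deg} is an equality. This proves (3).
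\end{proof}

The first two examples show that the hypotheses of part (2) cannot be dropped.

\begin{exam}\label{ex1}
Let $S$ consist of the odd $n\ge3$ for which $n$ and $n+4$ are both squarefree. This set is infinite, because the squarefree numbers have density $8/\pi^2>1/2$ among the odd numbers. For $n\in S$ the number $n^2+4n$ is a fundamental discriminant. Take $K_n=\FQ(\sqrt{n^2+4n})$ and $\fb_n=O_{K_n}$, with $\omega=[[n,1]]$ and $Q=-nx^2+nxy+y^2$. Here $\alpha_{\ell-1}=1$ and $C=D=1$, so $kC+D=2$ for $k=1$. But \eqref{k1} gives
$$
\zeta(-1,\fb_n)=\frac{(n+1)(n+2)(n+3)}{720}.
$$
In \cite[Sec.~10]{JL} the symbol $b_1$ denotes the coefficient of $x^2$; with that reading $C$ is still $1$.
\end{exam}

\begin{exam}\label{ex2}
Let $S=\{1,3,5,7,11\}$, $M=1155$ and $\omega=[[M,n]]$. For $n\in S$ the number $Mn+4$ is $19\cdot61$, one of the primes $3469$, $5779$, $8089$, or $71\cdot179$. So $M^2+4M/n=(M/n)(Mn+4)$ is a fundamental discriminant, and we take $\fb_n=O_{K_n}$. The form is $Q=-(M/n)x^2+Mxy+y^2$, and on $S$ the function $-M/n$ agrees with the integer polynomial $\big(\prod_{m\in S}(m-n)-M\big)/n$. This is therefore a polynomial family with $\deg a_0=0$ and $C+D=3$. By \eqref{k1}, $720\,\zeta(-1,\fb_n)$ is $6M^2/n$ plus a quadratic polynomial in $n$. No polynomial of degree at most $3$ agrees with this at five points, since $np(n)-1$ has at most four roots when $\deg p\le3$.
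\end{exam}

\begin{exam}
Let $K_n=\FQ(\sqrt{n^2+2})$ with $n^2+2$ squarefree, and $\fb_n=O_{K_n}$. Then $\omega=[[2n,n]]$, and Sec.~\ref{small} gives
$$
\zeta(0,\fb_n)=\frac n{12},\qquad \zeta(-1,\fb_n)=\frac{n^3+5n}{72}.
$$
The second value corrects the one tabulated for this family in \cite[Sec.~10]{JL}. Its degree attains the bound $\delta+2D=3$ of Thm.~\ref{main}(2), whereas $C+D=4$.
\end{exam}

\end{document}
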